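\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Lb}{{\boldsymbol{L}}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\gb}{{\boldsymbol{g}}}
\newcommand{\hb}{{\boldsymbol{h}}}
\newcommand{\kb}{{\boldsymbol{k}}}
\newcommand{\mb}{{\boldsymbol{m}}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Bf}{{\mathscr B}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\Loc}{{\sf Loc}}
\newcommand{\Phys}{{\sf Phys}}
\newcommand{\id}{{\rm id}}
\newcommand{\rce}{{\rm rce}}
\newcommand{\dyn}{{\rm dyn}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\nto}{\stackrel{.}{\to}}

\begin{document}

\begin{center}
{\Large\bf Dynamical locality and the same physics in all spacetimes: A proof by local grafting}\\[18pt]
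Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
{\small\noindent{\bf Abstract.}
Fewster and Verch proved that an embedding of one dynamically local theory in another is an isomorphism in every globally hyperbolic spacetime as soon as it is an isomorphism in one. A simpler proof of this theorem, the SPASs property, is given. It rests on the observation that a neighbourhood of a compact spacelike coordinate patch of any spacetime can be grafted into any other spacetime by a compactly supported perturbation of the metric. The perturbation only narrows the light cones, so global hyperbolicity is automatic. This local construction replaces the global deformation of spacetimes and the splitting theorem behind it. The theorem is obtained in its original generality: for general categories of physical systems, in all dimensions $n\ge 2$, and whether or not spacetimes are required to be connected.}

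\section{Introduction}

A physical theory is tested in one spacetime but is expected to apply in many. One would therefore like to know when its content in a single spacetime fixes its content in the others. In the framework of Brunetti, Fredenhagen and Verch~\cite{BFV}, a theory is a functor from globally hyperbolic spacetimes to physical systems, and a natural transformation $\zeta:\Bf\nto\Af$ exhibits $\Bf$ as a subtheory of $\Af$. Fewster and Verch~\cite{FV} (hereafter FV) argued that, if both theories describe the same physics in all spacetimes (SPASs), then $\zeta$ should be invertible whenever one component $\zeta_\Mb$ is. They showed that local covariance does not guarantee this. Their main theorem~\cite[Thm~6.10]{FV} is that it does hold for {\em dynamically local} theories, in which the physics of a region can be recognised by its insensitivity to spacelike separated changes of the metric.

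The proof in FV passes from $\Mb$ to its multi-diamonds, from these to all other multi-diamonds, and finally, by an additivity theorem, to arbitrary spacetimes. The middle step is an oriented version of the deformation argument of Fulling, Narcowich and Wald~\cite{FNW}. Two spacetimes are put into global normal form by the splitting theorem of Bernal and S\'anchez~\cite{BS05,BS06}, and an interpolating metric is built whose lapse is controlled over an entire noncompact Cauchy surface. The same route is outlined in~\cite{Few12}. The theorem is also discussed in the reviews~\cite{Few15,FV15,Rejzner}; we know of no other proof.

Our starting point is that no global deformation is required. The very definition of dynamical locality compares $\Mb$ with its compactly supported perturbations $\Mb[\hb]$, and these already contain all the geometry that is needed. Take a compact piece of a spacelike hypersurface in another spacetime $\Nb$, covered by one coordinate system. If its spatial coordinates are scaled down, with time left alone, it fits into a small chart of $\Mb$. The same scaling makes its light cones narrower than those of $\Mb$, so its metric can be pasted in with an arbitrary cutoff function. Thus a neighbourhood $O$ of the piece embeds in some $\Mb[\hb]$, and the proof runs
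\[
\zeta_\Mb\text{ invertible}\ \Longrightarrow\
\zeta_{\Mb[\hb]}\text{ invertible}\ \Longrightarrow\
\zeta_{\Nb|_O}\text{ invertible}.
\]
These regions generate $\Af(\Nb)$, so $\zeta_\Nb$ is invertible. The categorical part of the argument comes down to two chains of inequalities between subobjects.

The new step is the grafting construction, Proposition~\ref{prop:graft}. Interpolation of metrics under control of their light cones goes back to~\cite{FNW} and was brought into locally covariant theory in~\cite{Verch}; convex combinations of metrics with nested cones are studied systematically in~\cite{MMV}. Three ideas are kept from FV: the intertwining of relative Cauchy evolutions, the inheritance of invertibility by subregions, and generation from compact subsets of the bases of multi-diamonds (see Prop.~3.8, Prop.~6.8, and Thm~6.3 with Lem.~A.14 of~\cite{FV}). All are proved here in the form in which they are used, and no result of FV is assumed.

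Section~\ref{sect:spacetimes} contains the geometry, Section~\ref{sect:theories} recalls the functorial setting, and Section~\ref{sect:dynloc} proves the theorem. When disconnected spacetimes are allowed, only textbook causal theory is used. The theorem is also asserted in FV for theories defined only on connected spacetimes. A multi-diamond need not be connected, so that case calls for an extra step, which is not spelled out in FV. It is supplied in Appendix~\ref{appx}.

\section{Categories of spacetimes}\label{sect:spacetimes}

\subsection{Globally hyperbolic spacetimes}

Fix $n\ge 2$. A {\em spacetime} $\Mb$ is a nonempty, oriented and time-oriented, globally hyperbolic Lorentzian $n$-manifold with finitely many components; its metric $\gb_\Mb$ has signature $+-\cdots-$. Spacetimes are the objects of the category $\Loc$, whose morphisms are the isometric embeddings that preserve both orientations and have causally convex image. The connected spacetimes form the full subcategory $\Loc_0$. A morphism is {\em Cauchy} if its image contains a Cauchy surface of its codomain.

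A {\em region} of $\Mb$ is a nonempty, open, causally convex set $O$ with finitely many components. It defines a spacetime $\Mb|_O$ and an inclusion morphism $\iota_{\Mb;O}:\Mb|_O\to\Mb$. We write $J_\Mb(S)=J^+_\Mb(S)\cup J^-_\Mb(S)$ and $S^\perp=\Mb\setminus J_\Mb(S)$. The Cauchy development $D_\Mb(S)$ consists of the points $p$ such that every inextendible causal curve through $p$ meets $S$. Finally, $H(\Mb)$ is the set of smooth, compactly supported symmetric tensors $\hb$ for which $\gb_\Mb+\hb$ defines a spacetime $\Mb[\hb]$, with the orientation of $\Mb$ and with the time-orientation of $\Mb$ outside $\supp\hb$.

We use the following standard facts; see~\cite{Geroch}, \cite[\S 6.6]{HE} and~\cite[Lems.~14.22, 14.29, 14.42, 14.43]{ONeill}.
\begin{enumerate}
\item[(C1)] The causal relation of a spacetime is closed. If $K$ is compact, then $J_\Mb^\pm(K)$ are closed and $J_\Mb^+(K)\cap J_\Mb^-(K)$ is compact.
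\item[(C2)] Global hyperbolicity is equivalent to the existence of a Cauchy surface, i.e., a set that every inextendible timelike curve meets exactly once.
\item[(C3)] Every inextendible causal curve meets a smooth spacelike Cauchy surface exactly once. Relatively open subsets of such a surface have open Cauchy developments.
\end{enumerate}
A routine consequence of (C1) is that compact acausal sets lie in arbitrarily thin regions.

\begin{Lem}\label{lem:thin}
Let $C$ be a nonempty compact acausal subset of $\Mb$. Every open neighbourhood $W$ of $C$ contains a region $O\supset C$, which may be taken connected if $C$ is.
\end{Lem}
{\noindent\em Proof:} Let $C_1\supset C_2\supset\cdots$ be compact neighbourhoods of $C$ with intersection $C$. By (C1), the sets $J_\Mb^+(C_j)\cap J_\Mb^-(C_j)$ are compact and decrease to $J_\Mb^+(C)\cap J_\Mb^-(C)$, which equals $C$ by acausality. Hence one of them lies in $W$. For that $j$, the set $I_\Mb^+(C_j)\cap I_\Mb^-(C_j)$ is an open causally convex neighbourhood of $C$ in $W$. Let $O$ be the union of those of its components that meet $C$; there are finitely many, by compactness. $\square$

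\subsection{Grafting}

\begin{Def}
A {\em patch} in a spacetime is a nonempty compact acausal set contained in a smooth embedded spacelike hypersurface that admits an orientation-preserving diffeomorphism onto an open subset of $\RR^{n-1}$. The hypersurface need not be connected.
\end{Def}

\begin{Prop}\label{prop:graft}
Let $\Mb$ and $\Nb$ be any spacetimes and let $C$ be a patch in $\Nb$. Then there exist a region $O\supset C$ of $\Nb$, connected if $C$ is, a perturbation $\hb\in H(\Mb)$, and a morphism $\Nb|_O\to\Mb[\hb]$.
\end{Prop}
{\noindent\em Proof:} Extend the coordinates $x$ of the hypersurface to Gaussian normal coordinates $(t,x)$ on an open neighbourhood $W$ of $C$, so that $t=0$ on $C$. In $\Mb$, choose Gaussian normal coordinates $(t,y)$ centred at any point $p$, with domain $U$. We take both systems positively oriented, with $\partial/\partial t$ future-directed. After shrinking $W$ and $U$, there are constants $a,b>0$ such that
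\[
\gb_\Nb=dt^2-\kb,\quad \kb\ge a\,|dx|^2,
\qquad\qquad
\gb_\Mb=dt^2-\mb,\quad \mb\le b\,|dy|^2,
\]
where $\kb$ and $\mb$ are the Riemannian metrics of the slices of constant $t$. By Lemma~\ref{lem:thin}, applied to $\{p\}$, we may also take $U$ causally convex.

Choose $\delta>0$ so small that $\delta^2b\le a$ and that the map
\[
(t,x)\longmapsto (t,y)=(t,\delta x)
\]
sends $C$ into $U$. Shrink $W$ until it too is sent into $U$, and identify $W$ with its image. Then $W$ carries both metrics, with the same orientations, and $\mb\le\delta^2b\,|dx|^2\le\kb$ there. Note that $C$ is acausal in $\Mb$: a causal curve with both ends in $C$ would stay in $U$, where $t$ is strictly monotone along it, whereas $t=0$ on $C$.

Take $\chi\in C_0^\infty(W)$ with $0\le\chi\le1$ and $\chi=1$ near $C$, and set
\[
\hb=\chi\,(\gb_\Nb-\gb_\Mb)=\chi\,(\mb-\kb)\le 0,
\]
extended by zero to $\Mb$. On $W$ we have $\gb_\Mb+\hb=dt^2-(\chi\kb+(1-\chi)\mb)$, so $\gb_\Mb+\hb$ is Lorentzian. As $\hb\le0$, its timelike (resp., causal) vectors are timelike (resp., causal) for $\gb_\Mb$. It therefore inherits the time-orientation, the Cauchy surfaces and the acausal sets of $\Mb$. In particular, $\hb\in H(\Mb)$ by (C2), and $C$ is acausal in $\Mb[\hb]$.

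By Lemma~\ref{lem:thin}, there is a region $O_1\subset W$ of $\Nb$ which contains $C$ and on which $\chi=1$. By the same lemma, there is a region $O$ of $\Mb[\hb]$ with $C\subset O\subset O_1$, connected if $C$ is. A causal curve of $\Nb$ with ends in $O$ stays in $O_1$, so it is causal in $\Mb[\hb]$ and stays in $O$. Thus $O$ is a region of both spacetimes, and $\Nb|_O=\Mb[\hb]|_O$. The inclusion in $\Mb[\hb]$ is the required morphism. $\square$

\subsection{Multi-diamonds and patches}

Dynamical locality is formulated in terms of the diamonds of Brunetti and Ruzzi~\cite{BR}. A {\em Cauchy ball} is a subset $B$ of a smooth spacelike Cauchy surface\footnote{The surface is required to be spacelike in~\cite[\S 3.1]{BR}. FV take the notion from there and use it in this sense (see, e.g., the proof of their Lem.~A.14), although the word is not repeated in their definition.}
that some chart of the surface maps onto a nonempty open ball, whose closure lies in the range of the chart. If $D_\Mb(B)$ is relatively compact, it is a {\em diamond} with {\em base} $B$. A {\em multi-diamond} is a nonempty finite union of causally disjoint diamonds, and its base is the union of theirs. For a region $O$, let $\KK(\Mb;O)$ consist of the compact sets $K\subset O$ that lie in some multi-diamond with base in $O$. We write $\KK(\Mb)$ when $O$ is the whole spacetime.

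\begin{Lem}\label{lem:patch}
For each $K\in\KK(\Nb)$ there are a compact set $\tilde K$ and a patch $C$ such that $J_\Nb(K)\subset J_\Nb(\tilde K)$, and $\tilde K\in\KK(\Nb;O)$ for every region $O\supset C$. If $\Nb$ is connected, $C$ may be taken connected.
\end{Lem}
{\noindent\em Proof:} Let $K$ be covered by finitely many causally disjoint diamonds $D_i$, with bases $B_i$ in spacelike Cauchy surfaces $\Sigma_i$. Each $K\cap D_i$ is compact. Put
\[
\tilde K_i=J_\Nb(K\cap D_i)\cap\Sigma_i,\qquad \tilde K=\bigcup_i\tilde K_i .
\]
An inextendible causal curve through $K\cap D_i$ meets $\Sigma_i$ at a single point, which belongs to both $\tilde K_i$ and $B_i$. Every point of $J_\Nb(K\cap D_i)$ lies on such a curve, so $J_\Nb(K)\subset J_\Nb(\tilde K)$ and $\tilde K_i\subset B_i$. Being closed in $\Sigma_i$ by (C1), $\tilde K_i$ is therefore compact. It lies in a smaller concentric open ball $B_i'$, with closure $C_i\subset B_i$.

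The set $C=\bigcup_iC_i$ is a patch, because $\bigcup_iB_i$ is an acausal spacelike hypersurface and the charts of the $B_i$ can be reflected and translated so as to be positively oriented with disjoint images. By (C3), $\bigcup_iD_\Nb(B_i')$ is a multi-diamond neighbourhood of $\tilde K$. Its base contains $\tilde K$ and lies in $C$, so $\tilde K\in\KK(\Nb;O)$ for every region $O\supset C$.

These conclusions persist if $C$ is replaced by a larger patch. The last assertion, which is needed only for $\Loc_0$, thus follows from Lemma~\ref{lem:connected}. $\square$

\section{Locally covariant theories}\label{sect:theories}

\subsection{Physical systems and theories}

As in FV, physical systems form a category $\Phys$ in which every morphism is monic, and which has equalisers, intersections, unions and an initial object. Unital $*$-algebras with injective unital $*$-homomorphisms are an example. For morphisms with a common codomain, $\alpha\le\beta$ means that $\alpha=\beta\circ\gamma$ for some $\gamma$, and $\alpha\cong\beta$ means that this holds with $\gamma$ invertible. For algebras, these relations express inclusion and equality of images. We need three properties.
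\begin{enumerate}
\item[(P1)] $\gamma\circ\alpha\le\gamma\circ\beta$ if and only if $\alpha\le\beta$.
\item[(P2)] If $\id\le\alpha$, then $\alpha$ is an isomorphism.
\item[(P3)] The union $\bigvee_i\alpha_i$ is a least upper bound of the $\alpha_i$.
\end{enumerate}
Here (P1) holds because $\gamma$ is monic, (P2) because a monic with a right inverse is invertible, and (P3) is part of the definition of a union.

A {\em theory} is a functor $\Af:\Loc\to\Phys$ or $\Af:\Loc_0\to\Phys$. We fix one of the two domains, and from now on all spacetimes, regions and morphisms are understood to belong to it. A theory has the {\em timeslice property} if it sends Cauchy morphisms to isomorphisms.

\subsection{Relative Cauchy evolution}

For $\hb\in H(\Mb)$, the sets $\Mb^\pm=\Mb\setminus J_\Mb^\mp(\supp\hb)$ are regions of both $\Mb$ and $\Mb[\hb]$, and their inclusions $\imath^\pm:\Mb^\pm\to\Mb$ and $\jmath^\pm:\Mb^\pm\to\Mb[\hb]$ are Cauchy.\footnote{This is needed in order to state the theorem, and we recall the reason for $\Mb^+$. The closed set $J^-(\supp\hb)$ is the same for both metrics, as one sees by stopping a causal curve where it first meets $\supp\hb$. Its complement is an open future set, hence causally convex. For either metric, it contains all sufficiently late level sets of a Cauchy time function~\cite{Geroch}. Each of its points can be joined to such a level set without leaving it, so it has as many components as $\Mb$.}
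A theory $\Af$ with the timeslice property therefore determines isomorphisms
\[
\tau^\pm_\Af[\hb]=\Af(\jmath^\pm)\circ\Af(\imath^\pm)^{-1}:\Af(\Mb)\to\Af(\Mb[\hb])
\]
and the {\em relative Cauchy evolution} $\rce^\Af_\Mb[\hb]=\tau^-_\Af[\hb]^{-1}\circ\tau^+_\Af[\hb]$ of~\cite{BFV}.

Let $\zeta:\Bf\nto\Af$ be a natural transformation between two such theories, so that $\Af(\psi)\circ\zeta_\Lb=\zeta_\Mb\circ\Bf(\psi)$ for every $\psi:\Lb\to\Mb$. Naturality with respect to $\imath^\pm$ and $\jmath^\pm$ gives
\begin{equation}\label{eq:tau}
\tau^\pm_\Af[\hb]\circ\zeta_\Mb
=\Af(\jmath^\pm)\circ\zeta_{\Mb^\pm}\circ\Bf(\imath^\pm)^{-1}
=\zeta_{\Mb[\hb]}\circ\tau^\pm_\Bf[\hb],
\end{equation}
and consequently
\begin{equation}\label{eq:rce}
\rce^\Af_\Mb[\hb]\circ\zeta_\Mb=\zeta_\Mb\circ\rce^\Bf_\Mb[\hb].
\end{equation}

\section{Dynamical locality}\label{sect:dynloc}

\subsection{Definition}

Let $\Af$ have the timeslice property. For compact $K\subset\Mb$, let $\alpha^\bullet_{\Mb;K}$ be a greatest element, with respect to $\le$, among the morphisms $\alpha$ into $\Af(\Mb)$ that obey
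\[
\rce^\Af_\Mb[\hb]\circ\alpha=\alpha
\qquad\text{for all $\hb\in H(\Mb)$ with $\supp\hb\subset K^\perp$}.
\]
It exists as an intersection of equalisers. The {\em dynamical net} assigns to each region $O$ the subobject
\[
\alpha^\dyn_{\Mb;O}=\bigvee_{K\in\KK(\Mb;O)}\alpha^\bullet_{\Mb;K}.
\]
The corresponding subobjects for a theory $\Bf$ are written $\beta^\bullet_{\Mb;K}$ and $\beta^\dyn_{\Mb;O}$.

\begin{Def}[FV]
A theory $\Af$ is {\em dynamically local} if it has the timeslice property and $\Af(\iota_{\Mb;O})\cong\alpha^\dyn_{\Mb;O}$ for every region $O$ of every spacetime $\Mb$.
\end{Def}
Any morphism $\psi:\Lb\to\Mb$ is an isomorphism followed by the inclusion of a region, so the condition gives $\Af(\psi)\cong\alpha^\dyn_{\Mb;\psi(\Lb)}$.

\subsection{The SPASs property}

\begin{Lem}\label{lem:restrict}
Let $\zeta:\Bf\nto\Af$, where $\Af$ and $\Bf$ are dynamically local, and let $\psi:\Lb\to\Mb$ be a morphism. If $\zeta_\Mb$ is an isomorphism, then so is $\zeta_\Lb$.
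\end{Lem}
{\noindent\em Proof:} Put $O=\psi(\Lb)$ and let $K\in\KK(\Mb;O)$. By Eq.~\eqref{eq:rce}, $\zeta_\Mb^{-1}\circ\alpha^\bullet_{\Mb;K}$ is fixed by $\rce^\Bf_\Mb[\hb]$ whenever $\supp\hb\subset K^\perp$. Hence
$\alpha^\bullet_{\Mb;K}\le\zeta_\Mb\circ\beta^\bullet_{\Mb;K}\le\zeta_\Mb\circ\beta^\dyn_{\Mb;O}$.
Taking the union over $K$,
\[
\Af(\psi)\cong\alpha^\dyn_{\Mb;O}\le\zeta_\Mb\circ\beta^\dyn_{\Mb;O}
\cong\zeta_\Mb\circ\Bf(\psi)=\Af(\psi)\circ\zeta_\Lb .
\]
Thus $\id\le\zeta_\Lb$ by (P1), and (P2) applies. $\square$

\begin{Thm}[The SPASs property]\label{thm:SPASs}
Let $\Af$ and $\Bf$ be dynamically local theories, both on $\Loc$ or both on $\Loc_0$. A natural transformation $\zeta:\Bf\nto\Af$ that has one invertible component $\zeta_\Mb$ is a natural isomorphism.
\end{Thm}
{\noindent\em Proof:} Let $\Nb$ be any spacetime and let $K\in\KK(\Nb)$. Choose $\tilde K$ and $C$ as in Lemma~\ref{lem:patch}. Proposition~\ref{prop:graft} gives a region $O\supset C$ of $\Nb$ and a morphism $\Nb|_O\to\Mb[\hb]$. In the case of $\Loc_0$, we take $C$ and $O$ connected.

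By Eq.~\eqref{eq:tau}, $\zeta_{\Mb[\hb]}$ is an isomorphism. By Lemma~\ref{lem:restrict}, so is $\zeta_{\Nb|_O}$. Since $\tilde K^\perp\subset K^\perp$ and $\tilde K\in\KK(\Nb;O)$, we obtain
\[
\alpha^\bullet_{\Nb;K}\le\alpha^\bullet_{\Nb;\tilde K}\le\alpha^\dyn_{\Nb;O}
\cong\Af(\iota_{\Nb;O})\cong\Af(\iota_{\Nb;O})\circ\zeta_{\Nb|_O}
=\zeta_\Nb\circ\Bf(\iota_{\Nb;O})\le\zeta_\Nb .
\]
As $K$ was arbitrary, dynamical locality and (P3) give
\[
\id_{\Af(\Nb)}=\Af(\id_\Nb)\cong\bigvee_{K\in\KK(\Nb)}\alpha^\bullet_{\Nb;K}\le\zeta_\Nb ,
\]
and $\zeta_\Nb$ is an isomorphism by (P2). $\square$

\section{Conclusion}

The proof gives a concrete reason why one spacetime suffices. The point $p$ in Proposition~\ref{prop:graft} was arbitrary and its neighbourhood $U$ could be as small as desired. Every patch of every spacetime can therefore be reproduced, together with a neighbourhood, by changing the metric inside one prescribed open subset of $\Mb$. The perturbation has small support, although in general its amplitude is large. The timeslice property carries the agreement of two theories over to the perturbed spacetime, and dynamical locality localises it in the grafted region.

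Grafting does not transport the global topology of a Cauchy surface, so it is no substitute for the deformation argument of~\cite{FNW} where that topology matters. It suffices here because a dynamically local theory is generated by regions that lie close to patches.

\appendix

\section{Connected patches}\label{appx}

We complete the proof of Lemma~\ref{lem:patch} by the familiar device of gathering several balls into one chart. Two published results are used.
\begin{enumerate}
\item[(E1)] In a connected spacetime, every compact acausal spacelike hypersurface with boundary, connected or not, lies in a smooth spacelike Cauchy surface~\cite[Thm~1.1 and the remark closing \S 4]{BS06}. FV also invoke this result when introducing multi-diamonds.
\item[(E2)] For each $r$, the diffeomorphisms of a connected manifold of dimension at least two act transitively on ordered $r$-tuples of distinct points~\cite{MV}.
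\end{enumerate}

\begin{Lem}\label{lem:connected}
Let $B_1,\dots,B_r$ be causally disjoint Cauchy balls in a connected spacetime, and let $C_i\subset B_i$ be closed concentric balls. Then $\bigcup_iC_i$ lies in a connected patch.
\end{Lem}
{\noindent\em Proof:} Choose slightly larger closed concentric balls $C_i^+\subset B_i$. By (E1), they lie in one smooth spacelike Cauchy surface $\Sigma$, which is connected because the spacetime is. Their centres lie in an open set $V\subset\Sigma$ diffeomorphic to $\RR^{n-1}$. For $n\ge3$ this follows by using (E2) to move them into a coordinate ball. For $n=2$, $\Sigma$ is a line or a circle, and we take the line itself or the circle with a point other than the centres removed.

Contracting radially within each ball gives a diffeomorphism $f$ of $\Sigma$, supported in the interiors of the $C_i^+$, with $f(C_i)\subset V$ for all $i$. Then $f^{-1}(V)$ contains $\bigcup_iC_i$ and is diffeomorphic to $\RR^{n-1}$; after a reflection if necessary, the diffeomorphism preserves orientation. A sufficiently large closed ball in these coordinates is the required patch. $\square$

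\end{document}
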